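# Restricting Reachability in Temporal Graphs: The Factor $h$ Is Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study TR Edge Deletion, which asks for the fewest edges whose removal from an undirected temporal graph leaves no vertex able to reach more than $h$ vertices along strict temporal paths. Enright, Meeks, Mertzios and Zamaraev gave an $h$-approximation algorithm. We determine the approximability of the problem up to a constant factor. There is a constant $c>0$ such that, for every sufficiently large fixed $h$, it is NP-hard to approximate TR Edge Deletion within factor $c\,h$, even if every edge has a single timestamp. In contrast, the static version admits an $O(\log h)$-approximation. For non-strict temporal paths we prove NP-hardness within factor $\Omega(h/\log h)$.

## 1 Introduction

A basic way to limit an epidemic in a contact network is to remove a few contacts, so that no single infection can spread far. In a static graph, this means deleting few edges so that every component has at most $h$ vertices. Lee [13] gave an $O(\log h)$-approximation for this problem. Contacts, however, happen at specific times, and an infection can only follow them in chronological order. This is captured by *temporal graphs* [10], whose edges carry timestamps.

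Enright, Meeks, Mertzios and Zamaraev [8] introduced the temporal version of the problem, TR Edge Deletion. They showed that it is NP-hard, and W[1]-hard when parameterized by the number of deleted edges. They gave two approximation algorithms, with factors equal to $h$ and to the cutwidth of the underlying graph. The first repeatedly finds a tree with $h$ edges along which some vertex reaches $h$ others, and deletes the whole tree. Later work restricted reachability by reordering or delaying edges [2, 9, 14]. To our knowledge, no factor $o(h)$ and no superconstant lower bound was known for TR Edge Deletion.

We show that the factor $h$ is optimal up to a constant, unless P = NP. Thus the temporal problem is exponentially harder to approximate than the static one.

It is natural to try a reduction from vertex cover in $k$-uniform hypergraphs, with one source for each hyperedge. The obstacle is that *every* vertex of a temporal graph is a source. A vertex shared by many hyperedges reaches all its neighbors, so sharing has to be routed through trees of small degree. By the greedy bound for set cover, a gap of $k$ requires some elements to lie in $2^{\Omega(k)}$ hyperedges. Routing the $k$ elements of a hyperedge separately then uses about $k^2/\log k$ vertices, which suggests a lower bound of only about $\sqrt h$. We instead assemble hyperedges by repeated pairing, so that a part with $\ell$ elements is shared only $2^{O(\ell)}$ times. This brings the number of vertices down to $O(k)$.

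In Section 3 we build a gadget with this structure. In Section 4 we connect many copies of it through a reduction from 2-to-1 games. In Section 5 we derive the lower bound $\Omega(h)$ for strict paths (Theorem 12) and $\Omega(h/\log h)$ for non-strict paths (Theorem 14). Section 2 defines the problem and states the known results that we use. Full proofs are in the appendix.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and logarithms are in base 2. A *temporal graph* $G$ is an undirected graph in which each edge has a nonempty set of positive integer timestamps. A *strict temporal path* is a path together with a choice of one timestamp per edge, increasing along the path. For a *non-strict* temporal path, the timestamps need only be non-decreasing. We denote by $\mathrm{Reach}_G(v)$ the set of vertices that $v$ reaches by temporal paths, including $v$ itself. Paths are strict unless stated otherwise.

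**Problem 1** (TR Edge Deletion).
**Input:** a temporal graph $G$ and a positive integer $h$.
**Output:** a smallest set $F$ of edges such that $|\mathrm{Reach}_{G-F}(v)|\le h$ for every vertex $v$.

A *2-to-1 game* consists of a bipartite multigraph $(A,B,E)$ and, for each edge $e$, a map $\pi_e:[2R]\to[R]$ under which every element has exactly two preimages. A labeling gives each $u\in A$ a label in $[R]$ and each $v\in B$ a label in $[2R]$. It satisfies $e=uv$ if $\pi_e$ maps the label of $v$ to the label of $u$. The *value* of the game is the largest fraction of edges that a labeling satisfies.

**Theorem 1** (2-to-1 Games Theorem [1, 4, 11]). *For every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish 2-to-1 games of value at least $1-\eta$ from those of value at most $\eta$.*

We may assume that there are no isolated vertices and that all vertices of $A$ have the same degree $M$. Indeed, let $M=\lceil |E|/\eta\rceil$, and replace each $u\in A$, of degree $m_u$, by $m_u$ copies. Give each copy $\lfloor M/m_u\rfloor$ copies of every edge at $u$, and $M \bmod m_u$ further copies of one such edge. This changes the value by at most $\eta$.

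All finite sets carry the uniform probability measure. A function $g:\Sigma^m\to\mathbb R$ has an orthogonal (Efron–Stein) decomposition $g=\sum_{S\subseteq[m]}g_S$. Its *low-degree influences* are
$$\mathrm{Inf}^{\le r}_i(g)=\sum_{S\ni i,\ |S|\le r}\|g_S\|_2^2 .$$
They are convex in $g$. If $g$ takes values in $[0,1]$, then each of them is at most $1$ and their sum is at most $r$.

**Theorem 2** (Dinur, Mossel and Regev [5, Theorem 3.1], with $f=g$). *Let $T$ be a symmetric stochastic matrix indexed by a finite set $\Sigma$. Let $\rho$ be the largest absolute value of its eigenvalues other than the trivial one, and assume $\rho<1$. For every $\varepsilon>0$ there are $\delta>0$ and $r\in\mathbb N$ such that the following holds for all $m$. If $g:\Sigma^m\to[0,1]$ has $\mathrm{Inf}_i^{\le r}(g)<\delta$ for all $i$, then*
$$\langle g,T^{\otimes m}g\rangle\ \ge\ \Pr[X<\theta,\ Y\ge-\theta]-\varepsilon .$$
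*Here $X,Y$ are standard Gaussians with correlation $\rho$, and $\Pr[X<\theta]=\mathbb E g$.*

We need a polynomial form of this bound.

**Corollary 3.** *Let $T$ be as in Theorem 2 with $\rho\le1/2$, and let $0<\mu\le1/2$. There are $\delta>0$ and $r\in\mathbb N$ such that, for all $m$, every $g:\Sigma^m\to[0,1]$ with $\mathbb Eg\ge\mu$ and $\max_i\mathrm{Inf}^{\le r}_i(g)<\delta$ satisfies $\langle g,T^{\otimes m}g\rangle\ge\mu^{24}$.*

The last tool follows by adding loops to constant-degree expanders, which can be constructed for every number of vertices, and taking powers (see [3, Section 2.1]).

**Theorem 4.** *There is a constant $c_0$ such that for every $\lambda\in(0,1/2]$ there is an integer $d\in[1/\lambda,\lambda^{-c_0}]$ with the following property. For every $m$, one can construct in time polynomial in $m$ a $d$-regular multigraph on $m$ vertices, loops allowed, whose normalized adjacency matrix has all nontrivial eigenvalues in $[-\lambda,\lambda]$.*

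## 3 Layered digraphs of small span

A digraph $D$ is *layered* if its vertices are partitioned into layers $0,1,\dots,\Lambda$, with $\Lambda\ge1$, such that:

- every arc goes from some layer $i$ to layer $i-1$;
- every vertex of layer $0$ has in-degree exactly one.

The vertices of layer $\Lambda$ are the *roots*, and those of layer $0$ are the *sinks*. We denote by $\mathrm{Desc}(v)$ the set of vertices reachable from $v$, including $v$. The *span* of $D$ is $\max_v|\mathrm{Desc}(v)|$.

A root $a$ is *free of* a vertex set $X$ if $\mathrm{Desc}(a)\cap X=\emptyset$. The set $X$ is a *transversal* if no root is free of it. A transversal is *simple* if it contains only roots and sinks.

Throughout Sections 3 and 4 we fix an integer $\Delta\ge2$, which will bound all in-degrees.

### 3.1 Joining pairs of roots

Let $D$ be layered, and let $Q$ be a nonempty multiset of ordered pairs of roots. Let $q$ be the largest number of occurrences of a root among the entries of $Q$, and put $s=\lfloor\log_\Delta q\rfloor+1$. We obtain $\mathrm{Join}(D,Q)$ in two steps.

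1. Make each root $a$ of $D$ the top of a new complete $\Delta$-ary tree of depth $s$, with all arcs directed towards $a$. The tree has more than $q$ leaves. Assign a different leaf to each occurrence of $a$ in $Q$.
2. For each pair $(a,a')\in Q$, add a *new root* with arcs to the two leaves assigned to these occurrences of $a$ and $a'$.

**Lemma 5.** *Let $D$ have in-degree at most $\Delta$ and span $w$, and let $D'=\mathrm{Join}(D,Q)$.*

1. *$D'$ is layered, has in-degree at most $\Delta$, and has span at most $2(w+s)+1$. The sinks descending from the new root of $(a,a')$ are those descending from $a$ or from $a'$.*
2. *For every transversal $X$ of $D'$ there is a set $\hat X\subseteq V(D)$, with $|\hat X|\le|X|$, such that at most $|X|$ pairs of $Q$ have both entries free of $\hat X$.*

### 3.2 The basic gadget

We want a digraph in which every root has only $k$ sinks as descendants, while a transversal must be at least half as large as the set of all sinks. We use an iterated lexicographic product of cliques. Their sizes grow fast enough that the losses at all levels sum to a constant, and slowly enough that the number of roots stays $2^{O(k)}$.

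Let $b_j=2^{j+1}$ and $N_j=b_1b_2\cdots b_j$, with $N_0=1$. Let $U_0$ be a single arc. For $j\ge1$, take the disjoint union of $b_j$ copies of $U_{j-1}$. Let $Q_j$ list every pair of roots from two different copies exactly $N_j$ times, each pair in one fixed order. Let $U_j$ be the resulting join. Note that $U_j$ has $N_j$ sinks.

**Lemma 6.** *Let $k=2^t$. The digraph $U=U_t$ has in-degree at most $\Delta$. Its numbers $N$ of sinks and $n$ of roots depend only on $k$. Moreover:*

1. *$N\le n\le2^{11k}$;*
2. *every root has exactly $k$ sinks as descendants;*
3. *the span is at most $k\,(5+22\log k/\log\Delta)$;*
4. *every transversal has at least $N/2$ vertices.*

*Proof sketch.* The number of roots is roughly squared at each level, so it is $2^{O(2^j)}$ at level $j$. The trees of that level have depth $O(1+2^j/\log\Delta)$, and a root of $U$ passes through $2^{t-j+1}$ of them. This gives (3). For (4), a small transversal of $U_j$ must contain, in effect, a transversal of all but one of the copies of $U_{j-1}$.

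## 4 Hardness of finding transversals

We now reduce 2-to-1 games to finding transversals. Fix $k=2^t\ge8$, and let $U,N,n$ be as in Lemma 6.

Informally, each sink receives a word from a biased long code, as in the vertex cover reductions of Dinur and Safra [6] and of Khot and Regev [12]. A label selects a fraction $4/k$ of the sinks, and hence meets most roots of each copy of $U$. One further join pairs the roots so that a correct label meets at least one root of each pair. We group coordinates in twos as in [5]. To make each root occur in only $2^{O(k)}$ pairs, we use the zig-zag product of Reingold, Vadhan and Wigderson [15].

**The noise matrix.** Let $K=k/4$ and $\Omega=[K]^k$. An element of $\Omega$ is *marked* if one of its entries equals $1$. The fraction of unmarked elements is $(1-1/K)^k\le e^{-4}<1/50$.

Let $\Sigma=\Omega^2$. An element of $\Sigma$ is *good* if both its components are marked, and *bad* otherwise. The fraction $\beta$ of bad elements satisfies $0<\beta<1/25$. Define
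$$|\Sigma|\cdot T(y,y')=\begin{cases}0&\text{if $y$ and $y'$ are both bad,}\\ 1/(1-\beta)&\text{if exactly one is bad,}\\ (1-2\beta)/(1-\beta)^2&\text{if both are good.}\end{cases}$$
The matrix $T$ is symmetric and stochastic. It has rank two and trace $(1-2\beta)/(1-\beta)$. Hence its only nonzero nontrivial eigenvalue is $-\beta/(1-\beta)$, and Corollary 3 applies.

**Constants.** We choose, in this order:

- $\mu=1/(4n)$ and $\gamma=\mu^{25}/2$;
- the degree $d$ given by Theorem 4 for $\lambda=\gamma/4$;
- the numbers $\delta$ and $r$ given by Corollary 3 for $T$ and $\mu$;
- $\eta=\min\{1/(2Knd^2),\ \mu\delta^2/(33r)\}$, and the number $R$ given by Theorem 1 for $\eta$.

All of them depend only on $k$. By Lemma 6(1) we have $d=2^{O(k)}$, with an absolute constant in the exponent. It is important that $d$ is chosen before $R$.

Let $(A,B,E,\{\pi_e\})$ be an instance from Theorem 1 in which all vertices of $A$ have degree $M$.

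**The test.** For $z\in\Sigma^R$ and $e\in E$, let $z^e\in\Omega^{2R}$ be the word whose two entries at $\pi_e^{-1}(i)$, in increasing order, form the pair $z_i$. A random *outcome* $(e,e',z,z')$ is drawn as follows.

1. Choose $u\in A$ uniformly, and then two edges $e=uv$ and $e'=uv'$ at $u$, independently and uniformly.
2. Independently for each $i\in[R]$, choose $(z_i,z_i')=(y,y')$ with probability $T(y,y')/|\Sigma|$.

The *first type* of the outcome is $(v,z^e)$, and its *second type* is $(v',z'^{\,e'})$. Each of them has the following distribution $\mathcal D$ on $B\times\Omega^{2R}$: the endpoint in $B$ of a uniform edge, together with an independent uniform word.

Let $Z$ be an integer, depending only on $k$, such that the probability of every pair $(z,z')$ is a multiple of $1/Z$.

**Copies of the gadget.** For every edge $e=uv$, and every map $\varphi$ from the sinks of $U$ to $[K]^{2R}$, create $MZ$ copies of $U$. In these copies, a sink $\sigma$ has *owner* $v$ and *word* $\varphi(\sigma)$. Let $D_0$ be the disjoint union of all the copies. Let $L$ be their number, $P=LN$ the number of sinks, and $W$ the set of roots.

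Fix an order $\sigma_1,\dots,\sigma_k$ of the sinks descending from each root of $U$. In a copy made for $e=uv$ and $\varphi$, this root gets the *type* $(v,x)$, where
$$x_c=(\varphi(\sigma_1)_c,\dots,\varphi(\sigma_k)_c)\in\Omega\qquad\text{for } c\in[2R].$$
The $k$ sinks are distinct, so the type of a uniform root in $W$ has distribution $\mathcal D$. A *cloud* is the set of all roots of one type. On each cloud we place the $d$-regular multigraph of Theorem 4. These multigraphs are auxiliary and are not part of the digraph.

**The last join.** The probability of each outcome is a multiple of $1/(|E|MZ)$, and $|E|MZ$ divides $|W|=Ln$. So there is a multiset $O$ of $|W|$ outcomes whose uniform member is distributed as in the test. Both of its types have distribution $\mathcal D$. Hence there are bijections $\alpha,\alpha':O\to W$ such that $\alpha(o)$ has the first type of $o$ and $\alpha'(o)$ has the second type of $o$.

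For each $o\in O$, put into $Q$ the $d^2$ pairs $(a,a')$ in which $a$ is a neighbor of $\alpha(o)$ and $a'$ is a neighbor of $\alpha'(o)$, counted with multiplicity. Then $|Q|=Lnd^2$, and every root occurs exactly $2d^2$ times in $Q$. The output of the reduction is
$$D=\mathrm{Join}(D_0,Q).$$

**Lemma 7.** *If the game has value at least $1-\eta$, then $D$ has a simple transversal of size at most $8P/k$.*

*Proof sketch.* Take the sinks whose word has a $1$ at the label of their owner. They meet all new roots that come from two satisfied edges. The other new roots are few enough to be taken individually.

For the converse, we first analyze the test.

**Lemma 8.** *Assume that the game has value at most $\eta$. Let $f_v:\Omega^{2R}\to[0,1]$, for $v\in B$, satisfy $\mathbb E_{(v,x)\sim\mathcal D}\,f_v(x)\ge2\mu$. Then a random outcome satisfies $\mathbb E\big[f_v(z^e)\,f_{v'}(z'^{\,e'})\big]\ge\gamma$.*

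**Lemma 9.** *If the game has value at most $\eta$, then every transversal of $D$ has at least $P/4$ vertices.*

*Proof sketch.* A smaller set leaves a free root in more than half of the copies of $U$, so the free roots have density at least $2\mu$ in $W$. By Lemma 8 and expansion, they form a fraction at least $\gamma/2$ of the pairs of $Q$. This contradicts Lemma 5(2).

**Theorem 10.** *There is an absolute constant $C$ such that the following is NP-hard for all fixed $k=2^t\ge64$ and $\Delta\ge2$. Given an integer $P\ge1$ and a layered digraph with in-degree at most $\Delta$ and span at most $Ck\,(1+\log k/\log\Delta)$, distinguish between these two cases:*

- *there is a simple transversal of size at most $8P/k$;*
- *every transversal has size at least $P/4$.*

## 5 Approximation of TR Edge Deletion

We turn a layered digraph into an undirected temporal graph by letting timestamps increase along the arcs. Timestamps that follow a topological order are also used by Dondi and Lafond [7] to simulate acyclic digraphs. Here we must in addition bound the reach of every vertex that is not a root.

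### 5.1 Strict temporal paths

Let $D$ have layers $0,\dots,\Lambda$, in-degree at most $\Delta$ and span $w$, and let $h\ge w+\Delta$. We construct a temporal graph $G$ as follows.

- Each arc from layer $i$ to layer $i-1$ becomes an edge with timestamp $\Lambda+1-i$.
- Each root $a$ receives $h+1-|\mathrm{Desc}(a)|\ge1$ new pendant neighbors. They are joined to $a$ by *padding edges* with timestamp $1$.

**Lemma 11.** *(1) If $D$ has a simple transversal $X$, then $(G,h)$ has a solution with at most $|X|$ edges. (2) If $(G,h)$ has a solution $F$, then $D$ has a transversal with at most $|F|$ vertices.*

Taking $\Delta=k$ in Theorem 10 gives our main result.

**Theorem 12.** *There is a constant $c>0$ such that, for every sufficiently large fixed $h$, it is NP-hard to approximate TR Edge Deletion within factor $c\,h$, even if every edge has exactly one timestamp.*

Together with the $h$-approximation of [8], this shows that the best polynomial-time factor is $\Theta(h)$, unless P = NP.

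Since each edge has one timestamp, the bound also holds when single appearances of edges are deleted. Moreover, consecutive timestamps on any strict temporal path of $G$ differ by exactly one. After scaling the timestamps, the bound therefore holds when these differences must lie in any prescribed range $[p,p']$ with $1\le p\le p'$.

### 5.2 Non-strict temporal paths

A non-strict path can enter a vertex by one incoming arc and leave it by another. We subdivide the arcs so that such a path stops at once, and we keep the in-degrees constant.

Let $D$ have in-degree at most $2$ and span $w$, and let $h\ge3w$. We construct a temporal graph $G'$ as follows.

- Each arc $(u,v)$, with $u$ in layer $i$, becomes a path $u,m_{uv},v$. Its first edge has timestamp $2(\Lambda-i)+1$, and its second edge has timestamp $2(\Lambda-i)+2$.
- Each root receives pendant neighbors, joined to it by padding edges with timestamp $2\Lambda+1$, until it reaches exactly $h+1$ vertices by non-strict paths.

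**Lemma 13.** *Every root receives at least one padding edge, and both statements of Lemma 11 hold for $(G',h)$ with non-strict temporal paths.*

**Theorem 14.** *There is a constant $c'>0$ such that, for every sufficiently large fixed $h$, it is NP-hard to approximate the non-strict variant of TR Edge Deletion within factor $c'h/\log h$, even if every edge has exactly one timestamp.*

**Conclusion.** Three questions remain. (1) Our constant $c$ is small; is a factor $(1-\varepsilon)h$ achievable for strict paths? (2) Does the non-strict variant admit an $O(h/\log h)$-approximation? (3) Is a factor $o(h)$ achievable when the underlying graph is planar?

## Appendix

### Proof of Corollary 3

Let $\xi=\sqrt{2\ln(1/\mu)}$. Then $\Pr[X<-\xi]\le e^{-\xi^2/2}=\mu\le\mathbb Eg$, so $\theta\ge-\xi$.

Write $Y=\rho X+\sqrt{1-\rho^2}\,X'$, where $X'$ is an independent standard Gaussian. If $X\in(-2\xi,-\xi)$ and $X'\in(3\xi,4\xi)$, then
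$$Y\ge-\xi+\tfrac{3\sqrt3}{2}\,\xi\ge\xi .$$
Therefore
$$\Pr[X<\theta,\ Y\ge-\theta]\ \ge\ \frac{\xi^2}{2\pi}\,e^{-2\xi^2-8\xi^2}\ =\ \frac{\xi^2}{2\pi}\,\mu^{20}\ \ge\ \frac{\mu^{20}}5 ,$$
because $\xi^2\ge2\ln2$. Apply Theorem 2 with $\varepsilon=\mu^{20}/10$, and note that $\mu^{20}/10\ge\mu^{24}$. ∎

### Proof of Lemma 5

(1) The trees occupy the $s$ layers above the roots of $D$, and the new roots form one further layer. Old roots and internal tree vertices have in-degree $\Delta$. Leaves have in-degree at most one, and all other in-degrees are unchanged.

The descendants of the new root of $(a,a')$ are the root itself, at most $s$ further vertices in each of the two trees, and $\mathrm{Desc}(a)\cup\mathrm{Desc}(a')$. Every other vertex has at most $w+s$ descendants. Both claims follow.

(2) Obtain $\hat X$ from $X$ by discarding the new roots and replacing each tree vertex by the top of its tree. Then $|\hat X|\le|X|$.

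Suppose that both entries of $(a,a')\in Q$ are free of $\hat X$. Then $X$ avoids $\mathrm{Desc}(a)$, $\mathrm{Desc}(a')$, and the trees of $a$ and $a'$. Since $X$ is a transversal, it contains the new root of this pair. Different members of $Q$ have different new roots, so there are at most $|X|$ such pairs. ∎

### Proof of Lemma 6

The in-degree bound follows from Lemma 5(1). Let $n_j$ be the number of roots of $U_j$, and let $w_j$ be its span. We have $n_0=1$ and
$$n_j=N_j\binom{b_j}{2}n_{j-1}^2 .$$
So $n_j$ does not depend on $\Delta$, and $n_j\ge N_j$.

(1) We have $\log N_j=j(j+3)/2$ and $\log\binom{b_j}2\le2j+1$. Hence
$$\log n_j\le2\log n_{j-1}+\frac{j^2+7j+2}{2},$$
which gives
$$\log n_j\ \le\ 2^j\sum_{i\ge1}\frac{i^2+7i+2}{2^{i+1}}\ =\ 2^j\cdot\frac{6+14+2}{2}\ =\ 11\cdot2^j .$$

(2) The two entries of a pair of $Q_j$ lie in different copies. By Lemma 5(1) and induction, every root of $U_j$ has exactly $2^j$ sinks as descendants.

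(3) A root occurs at most $|Q_j|=n_j$ times in $Q_j$. So the trees of level $j$ have depth $s_j\le1+11\cdot2^j/\log\Delta$. Lemma 5(1) gives $w_j+1\le2(w_{j-1}+1)+2s_j$, and $w_0=2$. Thus
$$\frac{w_t+1}{2^t}\ \le\ 3+\sum_{j=1}^t\frac{2s_j}{2^j}\ \le\ 5+\frac{22\,t}{\log\Delta}.$$

(4) Let $\tau_j=\prod_{i\le j}(b_i-1)$, with $\tau_0=1$. We show by induction that every transversal of $U_j$ has at least $\tau_j$ vertices. This is clear for $j=0$.

Suppose that $X$ is a transversal of $U_j$ with $|X|<\tau_j$, and let $\hat X$ be given by Lemma 5(2). At most $b_j-2$ copies of $U_{j-1}$ contain $\tau_{j-1}$ or more vertices of $\hat X$. By induction, two different copies each contain a root that is free of $\hat X$. This pair of roots occurs $N_j\ge\tau_j>|X|$ times in $Q_j$, which contradicts Lemma 5(2).

Finally,
$$\frac{\tau_t}{N_t}=\prod_{i\le t}\big(1-2^{-i-1}\big)\ \ge\ 1-\sum_{i\ge1}2^{-i-1}\ =\ \frac12 .\qquad∎$$

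### Proof of Lemma 7

Fix a labeling $\ell$ that satisfies a fraction at least $1-\eta$ of the edges. Let $X_1$ be the set of sinks whose word has the symbol $1$ in coordinate $\ell(v)$, where $v$ is the owner of the sink. All maps $\varphi$ occur equally often, so $|X_1|=P/K$.

Let $X_2$ be the set of new roots that come from outcomes in which $e$ or $e'$ is not satisfied. Each of $e$ and $e'$ is a uniform edge. By the choice of $\eta$,
$$|X_2|\ \le\ 2\eta\,Lnd^2\ \le\ L/K\ \le\ P/K .$$

Consider any other new root. It belongs to a pair $(a,a')$ that comes from an outcome $(e,e',z,z')$ in which $e=uv$ and $e'=uv'$ are both satisfied. Let $i=\ell(u)$. The matrix $T$ vanishes on pairs of bad elements, so $z_i$ or $z_i'$ is good. Suppose that $z_i$ is good; the other case is symmetric.

Since $\pi_e(\ell(v))=i$, the entry of $z^e$ in coordinate $\ell(v)$ is marked. The root $a$ has type $(v,z^e)$, because the auxiliary multigraphs stay inside clouds. By the definition of types, some sink descending from $a$ has the symbol $1$ in coordinate $\ell(v)$. That sink belongs to $X_1$.

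Hence $X_1\cup X_2$ is a simple transversal, and its size is at most $2P/K=8P/k$. ∎

### Proof of Lemma 8

For $e=uv$, define $f^e:\Sigma^R\to[0,1]$ by $f^e(z)=f_v(z^e)$. Let $g_u$ be the average of $f^e$ over the edges $e$ at $u$. The edges $e$ and $e'$ are independent given $u$, so
$$\mathbb E\big[f_v(z^e)f_{v'}(z'^{\,e'})\big]=\mathbb E_u\,\langle g_u,T^{\otimes R}g_u\rangle .$$
We have $\mathbb E_u\mathbb E\,g_u\ge2\mu$ and $0\le g_u\le1$. Hence $\mathbb Eg_u\ge\mu$ for a fraction at least $\mu$ of the vertices $u\in A$.

Call $u$ *influential* if $\mathrm{Inf}^{\le r}_{i_u}(g_u)\ge\delta$ for some $i_u\in[R]$. We claim that a fraction less than $\mu/2$ of $A$ is influential. Given the claim, Corollary 3 applies to $g_u$ for a fraction at least $\mu/2$ of $A$. All the terms $\langle g_u,T^{\otimes R}g_u\rangle$ are nonnegative, so their average is at least $(\mu/2)\,\mu^{24}=\gamma$, as required.

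To prove the claim, let $u$ be influential. By convexity, $\mathrm{Inf}^{\le r}_{i_u}(f^e)$ is at least $\delta$ on average over the edges $e$ at $u$. It is always at most $1$. So it is at least $\delta/2$ for a fraction at least $\delta/2$ of these edges.

Let $e=uv$ be such an edge. The component of $f^e$ indexed by $S'\subseteq[R]$ corresponds to the sum of the components $(f_v)_S$ with $\pi_e(S)=S'$. Every such $S$ has $|S|\le2|S'|$. Therefore
$$\frac\delta2\ \le\ \mathrm{Inf}^{\le r}_{i_u}(f^e)\ \le\sum_{c\in\pi_e^{-1}(i_u)}\mathrm{Inf}^{\le2r}_c(f_v).$$
So one of the two preimages of $i_u$ belongs to the list
$$I_v=\{c\in[2R]:\ \mathrm{Inf}_c^{\le2r}(f_v)\ge\delta/4\},$$
and this list has at most $8r/\delta$ elements.

Give each influential $u$ the label $i_u$. Give each $v\in B$ with $I_v\neq\emptyset$ a uniform label from $I_v$, and label all other vertices arbitrarily. If a fraction at least $\mu/2$ of $A$ were influential, the expected fraction of satisfied edges would be at least
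$$\frac\mu2\cdot\frac\delta2\cdot\frac\delta{8r}=\frac{\mu\delta^2}{32r}>\eta .$$
This contradicts the assumption on the value of the game. ∎

### Proof of Lemma 9

Suppose that $X$ is a transversal of $D$ with $|X|<P/4=LN/4$, and let $\hat X\subseteq V(D_0)$ be given by Lemma 5(2). Fewer than $L/2$ copies of $U$ contain $N/2$ or more vertices of $\hat X$. By Lemma 6(4), every other copy has a root that is free of $\hat X$. Let $S\subseteq W$ be the set of all roots that are free of $\hat X$. Then
$$\frac{|S|}{|W|}\ \ge\ \frac{L/2}{Ln}\ =\ 2\mu .$$

Let $f_v(x)$ be the fraction of the cloud of type $(v,x)$ that lies in $S$. For a root $a$ of type $(v,x)$, write $\psi(a)=f_v(x)$. The mean of $f_v(x)$ under $\mathcal D$ is $|S|/|W|$, so Lemma 8 gives
$$\mathbb E_{o\in O}\big[\psi(\alpha(o))\,\psi(\alpha'(o))\big]\ge\gamma .$$

Let $\chi(a)$ be the fraction of the $d$ neighbors of $a$ that lie in $S$. On each cloud, $\psi$ is the constant part of the indicator $1_S$, and $\chi$ is the image of $1_S$ under the normalized adjacency matrix. Hence, with the uniform measure on $W$,
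$$\|\chi-\psi\|_1\ \le\ \|\chi-\psi\|_2\ \le\ \lambda\,\|1_S-\psi\|_2\ \le\ \lambda .$$
Both functions take values in $[0,1]$, and $\alpha,\alpha'$ are bijections. So the fraction of the pairs of $Q$ with both entries in $S$ is
$$\mathbb E_{o\in O}\big[\chi(\alpha(o))\,\chi(\alpha'(o))\big]\ \ge\ \gamma-2\lambda\ =\ \gamma/2 .$$

Since $d\ge4/\gamma$ and $n\ge N$, the number of such pairs is at least
$$(\gamma/2)\,Lnd^2\ \ge\ LN\ >\ |X| .$$
This contradicts Lemma 5(2). ∎

### Proof of Theorem 10

For fixed $k$ and $\Delta$, the number $L=|E|\,MZK^{2RN}$ of copies is polynomial in the size of the game. The multiset $O$, the bijections and the expanders can be computed in polynomial time. So $D$ can be constructed in polynomial time.

Every root of $D_0$ occurs $2d^2=2^{O(k)}$ times in $Q$. Hence the trees of the last join have depth $O(k)$, with an absolute constant. By Lemmas 5(1) and 6(3), the digraph $D$ has in-degree at most $\Delta$ and span $O(k\,(1+\log k/\log\Delta))$.

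The result now follows from Theorem 1 and Lemmas 7 and 9. ∎

### Proof of Lemma 11

At a vertex of layer $i$, incoming arcs have timestamp $\Lambda-i$. Outgoing arcs, and the padding edges if the vertex is a root, have timestamp $\Lambda+1-i$. Consider a strict temporal path that enters a vertex of $D$.

- If it enters against an arc or along a padding edge, it cannot continue.
- If it enters along an arc, it can continue only along an outgoing arc.

Consequently:

- a root $a$ reaches exactly $\mathrm{Desc}(a)$ and its pendant neighbors, which are $h+1$ vertices;
- any other vertex of $D$ reaches only its descendants and its in-neighbors, which are at most $w+\Delta\le h$ vertices;
- a pendant neighbor reaches two vertices.

In particular, the following holds.

$(\ast)$ Every reachability set with more than $h$ vertices equals the reachability set of some root, and has exactly $h+1$ vertices.

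(1) For each sink in $X$, delete its unique incident edge. For each root in $X$, delete one of its padding edges. Let $F$ be the set of deleted edges. Since $X$ is a transversal, the original reachability set of every root contains a vertex that is isolated in $G-F$.

Let $v$ be a vertex that reaches more than $h$ vertices in $G$. By $(\ast)$, its reachability set has $h+1$ vertices and contains such an isolated vertex. In $G-F$, either $v$ is this vertex and reaches only itself, or $v$ no longer reaches it. Deleting edges never enlarges a reachability set, so $F$ is a solution.

(2) Map each edge of $F$ to the head of its arc, or to its root if it is a padding edge. Let $X$ be the image, so that $|X|\le|F|$. Suppose that a root $a$ is free of $X$. Then $F$ contains no padding edge of $a$, and no edge that comes from an arc with head in $\mathrm{Desc}(a)$. So $a$ still reaches $h+1$ vertices in $G-F$, a contradiction. Hence $X$ is a transversal. ∎

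### Proof of Theorem 12

Let $k$ be the largest power of two with $(2C+1)k\le h$. For large $h$ we have $k\ge64$. Apply Theorem 10 with $\Delta=k$. The span $w$ is at most $2Ck$, so $h\ge w+\Delta$ and Lemma 11 applies.

It is therefore NP-hard to distinguish instances $(G,h)$ with optimum at most $8P/k$ from those with optimum at least $P/4$. The ratio of the two bounds is
$$\frac k{32}\ >\ \frac{h}{64(2C+1)} .$$
We take $c=1/(64(2C+1))$. ∎

### Proof of Lemma 13

A non-strict temporal path that enters $m_{uv}$ from $v$ cannot continue, because the other edge at $m_{uv}$ has a smaller timestamp. So a path that starts at a vertex $u$ of $D$, and uses no padding edge, follows subdivided arcs forwards. It may end with one step backwards into a subdivision vertex.

Thus, before padding, $u$ reaches exactly $\mathrm{Desc}(u)$ and the subdivision vertices of the arcs with head in $\mathrm{Desc}(u)$. These are at most $w+2w\le h$ vertices. Hence every root receives at least one padding edge.

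A vertex of $D$ that is not a root reaches no root. Padding therefore does not change its reachability set.

A path that starts at $m_{uv}$ continues through $v$ or through $u$. In both cases it stays inside $\mathrm{Reach}_{G'}(u)$. A pendant neighbor of a root $a$ reaches only $a$ and the pendant neighbors of $a$, which again lie in $\mathrm{Reach}_{G'}(a)$. So every reachability set is contained in that of a vertex of $D$, and $(\ast)$ holds for $G'$.

Sinks and pendant neighbors have degree one in $G'$, so the proof of Lemma 11(1) applies unchanged. For (2), map both halves of a subdivided arc to the head of that arc. The paths from a root $a$ use only padding edges of $a$ and halves of arcs with head in $\mathrm{Desc}(a)$. So the proof of Lemma 11(2) applies as well. ∎

### Proof of Theorem 14

Let $k$ be the largest power of two with $3Ck\,(1+\log k)\le h$. Then $k=\Omega(h/\log h)$, and $k\ge64$ for large $h$. Apply Theorem 10 with $\Delta=2$. The span $w$ satisfies $3w\le h$, so Lemma 13 applies. It follows that approximating the non-strict variant within any factor smaller than $k/32=\Omega(h/\log h)$ is NP-hard. ∎
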